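\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\ibar}{\bar{\imath}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
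\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\begin{document}

\title[Lifting recollements by localization]{Lifting recollements of abelian categories\\ by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dalezios and Psaroudakis on lifting recollements of abelian model categories to their homotopy categories. The two exact functors of the recollement pass directly to the localizations, and the one induced by the inclusion reflects isomorphisms. This reduces the lifting criterion to a triangle identity. The proof also shows that the first of the two conditions in the criterion follows from the second, and that the categories need not be Grothendieck.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

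\section{Introduction and main results}

Recollements originate in the work of Beilinson, Bernstein and Deligne \cite{BBD}, where they describe how the derived category of sheaves on a space is assembled from a closed subspace and its complement. The notion makes sense for abelian categories too, and there examples are easier to find: each idempotent $e$ of a ring $R$ gives one. Cline, Parshall and Scott \cite{CPS} showed that this recollement passes to derived categories when the ideal $ReR$ is stratifying.

Through the work of Hovey \cite{Hov02} and Gillespie \cite{Gil11}, derived categories and stable categories of Gorenstein projective modules can be treated together, as homotopy categories of abelian model structures. Dalezios and Psaroudakis \cite{DP} accordingly considered the following question.

\begin{problem}
Given a recollement of abelian model categories, decide whether its six derived functors form a recollement of triangulated categories.
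\end{problem}

They start from a recollement of Grothendieck categories
\begin{equation}\label{eq:ab}
\xymatrix@C=4pc{
\A \ar[r]|-{\,i\,} &
\B \ar@/^1.4pc/[l]^-{p} \ar@/_1.4pc/[l]_-{q} \ar[r]|-{\,e\,} &
\C \ar@/_1.4pc/[l]_-{l} \ar@/^1.4pc/[l]^-{r}
}
\end{equation}
and make the following assumptions.
\begin{itemize}
\item Each of $\B$ and $\C$ has a projective and an injective abelian model structure with the same trivial objects, and $e$ preserves trivial objects.
\item Both model structures on $\B$ transfer along $i$ to $\A$.
\end{itemize}
Their main result \cite[Theorem~6.7]{DP} provides a diagram of triangulated categories
\begin{equation}\label{eq:ho}
\xymatrix@C=5pc{
\Ho(\A) \ar[r]|-{\,\bR i\cong\bL i\,} &
\Ho(\B) \ar@/^1.4pc/[l]^-{\bR p} \ar@/_1.4pc/[l]_-{\bL q} \ar[r]|-{\,\bR e\cong\bL e\,} &
\Ho(\C). \ar@/_1.4pc/[l]_-{\bL l} \ar@/^1.4pc/[l]^-{\bR r}
}
\end{equation}
It states that \eqref{eq:ho} is a recollement exactly when (i) $i$ is a derived embedding, and (ii) the unit $X\to iqX$ is a weak equivalence for every cofibrant $X$ in $\Ker\bR e$. It also states that, given (i), condition (ii) is equivalent to its dual (ii)$'$. In Theorem~\ref{thm:main} we prove the stronger statement
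\[
\text{\eqref{eq:ho} is a recollement}\iff\text{(ii)}\iff\text{(ii)}'\implies\text{(i)}.
\]

The proof in \cite{DP} derives each of $i$ and $e$ twice, once for each model structure, and compares the results by means of Quillen adjoint triples, a formalism based on work of Shulman \cite{Shu}. It also uses criteria for derived functors to be fully faithful \cite[Propositions~3.7 and~3.10]{DP}, and the fact that the derived functor of any left Quillen functor between hereditary abelian model structures is triangulated \cite[Proposition~2.9]{DP}. The latter rests on a horseshoe lemma and a three-dimensional diagram chase.

We use none of these results. Since $i$ and $e$ are exact and preserve trivial objects, they preserve \emph{all} weak equivalences. They therefore induce functors $\ibar$ and $\bar e$ on the localizations, and there is nothing to compare. Three observations complete the proof.
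\begin{itemize}
\item The functors $\ibar$ and $\bar e$ are triangulated, because triangles come from short exact sequences.
\item The ordinary unit at a cofibrant object keeps its universal property in the homotopy category. With its dual, this gives all four adjunctions and the full faithfulness of $\bL l$ and $\bR r$.
\item The functor $\ibar$ reflects isomorphisms. So it is an equivalence onto $\Ker\bar e$ as soon as the unit is invertible there, which is condition (ii).
\end{itemize}
The proof quotes only the basic description of the homotopy category of a single abelian model structure (Facts~\ref{fact:ho} and~\ref{fact:frob}) and the fact that adjoints of triangulated functors are triangulated.

From \cite{DP} we keep the use of this last fact, and the reformulation of the problem as an equivalence between $\Ho(\A)$ and a kernel. Viewing the homotopy category as a triangulated localization that depends only on the trivial objects is due to Gillespie \cite[\S3.1]{Gil16}. The second observation adapts the familiar way of passing an adjunction to stable categories. Related lifting results are due to Gao, Koenig and Psaroudakis \cite{GKP}, who assume further adjoints, and to Hu, Zhu and Zhu \cite{HZZ}, who glue a model structure on $\B$ when $p$ is exact. We know of no other proof of the criterion of \cite{DP}.

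The paper is arranged as follows. Section~\ref{sec:models} fixes terminology and states the quoted facts. Section~\ref{sec:triples} establishes the first two observations, and Section~\ref{sec:lifting} proves the theorem. Section~\ref{sec:applications}, which the proof does not use, shows that (ii) and (ii)$'$ together force the transferred model structures to exist, and checks (ii) for stratifying ideals.

\section{Abelian model structures and their homotopy categories}
\label{sec:models}

This section collects standard material from \cite{Hov99,Hov02,Gil11}. All abelian categories are bicomplete, and $\perp$ denotes orthogonality with respect to $\Ext^1$.

In an \textbf{abelian model structure} on $\M$, the (trivial) cofibrations are the monomorphisms with (trivially) cofibrant cokernel, and dually for fibrations. It is recorded by its \textbf{Hovey triple} $(\C_\M,\W_\M,\F_\M)$ of cofibrant, trivial and fibrant objects. By \cite[Theorem~2.2]{Hov02}, three classes form a Hovey triple if and only if $(\C_\M\cap\W_\M,\F_\M)$ and $(\C_\M,\W_\M\cap\F_\M)$ are functorially complete cotorsion pairs and $\W_\M$ is \textbf{thick}, that is, closed under summands and under two-out-of-three in short exact sequences. The structure is \textbf{hereditary} if both pairs are also orthogonal for all higher $\Ext$ groups. In that case kernels of epimorphisms between cofibrant objects are cofibrant.

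The structure is \textbf{projective} if every object is fibrant. Its trivially cofibrant objects are then the projective objects of $\M$, and its trivial fibrations are the epimorphisms with trivial kernel. \textbf{Injective} structures are defined dually.

\subsection*{Homotopy categories}
The localization $\Ho(\M)$ of $\M$ at the weak equivalences is an additive category. The canonical functor $\M\to\Ho(\M)$ is additive, and we omit it from the notation.

\begin{fact}\label{fact:ho}
Let $\M$ have an abelian model structure.
\begin{itemize}
\item[(a)] The weak equivalences are the composites of a monomorphism with trivial cokernel followed by an epimorphism with trivial kernel \cite[Lemma~3.1]{Gil16}.
\item[(b)] A morphism of $\M$ is invertible in $\Ho(\M)$ if and only if it is a weak equivalence \cite[Theorem~1.2.10]{Hov99}. In particular, the zero objects of $\Ho(\M)$ are the trivial objects.
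\item[(c)] For $X$ cofibrant and $Y$ fibrant, the map $\Hom_\M(X,Y)\to\Hom_{\Ho(\M)}(X,Y)$ is onto. Its kernel consists of the morphisms that factor through a trivially cofibrant object; see \cite[Theorem~1.2.10]{Hov99} and \cite[Proposition~4.4]{Gil11}.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[\S5]{Gil11}, \cite[I.2]{Hap}}]\label{fact:frob}
Let $\M$ have a hereditary abelian model structure. Then $\M_{cf}=\C_\M\cap\F_\M$ is a Frobenius category whose projective-injective objects are its trivial objects. The inclusion induces an equivalence from its stable category to $\Ho(\M)$, which is thereby triangulated, as follows. The inverse shift $\Omega$ is defined by choosing, for $Z\in\M_{cf}$, an exact sequence
\[
\pi_Z\colon\ 0\to\Omega Z\to P_Z\to Z\to0
\]
in $\M_{cf}$ with $P_Z$ trivial. For an exact sequence $\xi\colon 0\to X\to Y\to Z\to0$ in $\M_{cf}$, extend $\mathrm{id}_Z$ to a morphism of sequences $\pi_Z\to\xi$ and call its left component $\partial_\xi$. The distinguished triangles are, up to isomorphism, those of the form
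\begin{equation}\label{eq:triangle}
\Omega Z\xrightarrow{\ \partial_\xi\ }X\longrightarrow Y\longrightarrow Z.
\end{equation}
\end{fact}

For each object $X$ we choose a trivial fibration $QX\to X$ with $QX$ cofibrant, taking the identity if $X$ is cofibrant. Each morphism $a\colon X\to X'$ lifts to some $Qa\colon QX\to QX'$. The total left derived functor $\bL f$ of a left Quillen functor $f$ is given by $X\mapsto fQX$ and $a\mapsto fQa$; up to natural isomorphism it does not depend on the choices. Right derived functors are dual.

\begin{definition}
We call $\M$ \textbf{two-sided} if it is equipped with a projective abelian model structure $\M_\proj$ and an injective one $\M_\inj$ that have the same class $\W_\M$ of trivial objects.
\end{definition}

This notion is self-dual. By Fact~\ref{fact:ho}(a), the two structures have the same weak equivalences and the same localization $\Ho(\M)$. Both are automatically hereditary. Indeed, $\M$ has enough projectives and enough injectives, and all of these are trivial. So the thick class $\W_\M$ is closed under syzygies and cosyzygies, and dimension shifting applies.

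\section{Exact functors and adjoint triples}
\label{sec:triples}

In this section we localize an exact functor together with its adjoints. We first need the well-known fact that every short exact sequence gives a triangle (compare \cite[Theorem~6.21]{Sto}). For a projective structure the proof is short, and we include it.

Let $\N$ have a hereditary projective structure. For an arbitrary object $Z$ put $\pi_Z=\pi_{QZ}$, so that $\Omega Z=\Omega QZ$ is the inverse shift of $Z$ in $\Ho(\N)$. The middle term $P_Z$ is projective in $\N$. Hence, for any exact sequence $\xi\colon0\to X\to Y\to Z\to0$ in $\N$, the map $QZ\to Z$ extends to a morphism $\pi_Z\to\xi$. We again call its left component $\partial_\xi$.

\begin{lemma}\label{lem:ses}
In $\Ho(\N)$, the morphism $\partial_\xi$ is well defined and natural in $\xi$, and the triangle \eqref{eq:triangle} is distinguished.
\end{lemma}

\begin{proof}
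If two morphisms from $\pi_Z$ to a short exact sequence agree on the right, then their left components differ by a map that factors through $P_Z$, so they agree in $\Ho(\N)$. Thus $\partial_\xi$ is well defined. Naturality for $\xi\to\xi_1$ follows by comparing $\pi_Z\to\xi\to\xi_1$ with $\pi_Z\to\pi_{Z_1}\to\xi_1$ in the same way.

Now put $Y'=Q(Y\times_ZQZ)$, and let $X'$ be the kernel of the epimorphism $Y'\to QZ$. The sequence $\xi'\colon0\to X'\to Y'\to QZ\to0$ has cofibrant terms and maps to $\xi$. The components $QZ\to Z$ and $Y'\to Y$ are trivial fibrations. So is $X'\to X$, being a pullback of $Y'\to Y\times_ZQZ$. By naturality the triangle of $\xi$ is isomorphic to that of $\xi'$, which is distinguished by definition.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $\M$ and $\N$ have hereditary abelian model structures, the one on $\N$ being projective. An exact functor $u\colon\M\to\N$ with $u(\W_\M)\subseteq\W_\N$ preserves weak equivalences, and the induced functor $\bar u\colon\Ho(\M)\to\Ho(\N)$ is triangulated.
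\end{proposition}

\begin{proof}
The first claim follows from Fact~\ref{fact:ho}(a). For the second we may restrict to $\M_{cf}$. By Lemma~\ref{lem:ses}, the morphism $\theta_Z=\partial_{u\pi_Z}\colon\Omega uZ\to u\Omega Z$ is natural in $Z\in\M_{cf}$, and it is invertible because its cone $uP_Z$ is trivial. For a short exact sequence $\xi$ in $\M_{cf}$ ending in $Z$, naturality applied to $u\pi_Z\to u\xi$ gives $u(\partial_\xi)\circ\theta_Z=\partial_{u\xi}$. So $(\bar u,\theta)$ sends the triangle of $\xi$ to the triangle of $u\xi$.
\end{proof}

For a two-sided $\M$, the case $\mathrm{id}\colon\M_\inj\to\M_\proj$ shows that the identity functor identifies the two triangulations of $\Ho(\M)$. We no longer distinguish between them. From now on, \emph{cofibrant} and $\bL$ refer to the projective structure and \emph{fibrant} and $\bR$ to the injective one, except for the middle functor of an adjoint triple, as specified in (a) below.

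\begin{proposition}\label{prop:triple}
Let $\M$ and $\N$ be two-sided, and let $f\dashv u\dashv g$ be an adjoint triple in which $u\colon\M\to\N$ preserves trivial objects.
\begin{itemize}
\item[(a)] The functor $u$ is right Quillen for the projective structures and left Quillen for the injective ones. The resulting functors $\bR u$ and $\bL u$ both equal $\bar u$.
\item[(b)] There is an adjoint triple of triangulated functors $\bL f\dashv\bar u\dashv\bR g$. The unit of $\bL f\dashv\bar u$ at a cofibrant $X$ is the ordinary unit $\eta_X\colon X\to ufX$. The counit of $\bar u\dashv\bR g$ at a fibrant $Y$ is the ordinary counit $ugY\to Y$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Having both adjoints, $u$ is exact. So it preserves epimorphisms and epimorphisms with trivial kernel, which makes it right Quillen for the projective structures. In these no fibrant replacement is needed, whence $\bR u=\bar u$. The other half is dual.

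(b) Let $X\in\N$ be cofibrant. Then $fX$ is cofibrant. Indeed, if $E\to fX$ is an epimorphism with trivial kernel, then so is $uE\to ufX$. Hence $\eta_X$ lifts to $uE$, and the adjoint of the lift splits $E\to fX$.

For $Y\in\M$ consider the commutative square
\[
\xymatrix@C=6pc{
\Hom_\M(fX,Y)\ar[r]^-{\cong}\ar@{->>}[d] & \Hom_\N(X,uY)\ar@{->>}[d]\\
\Hom_{\Ho(\M)}(fX,Y)\ar[r]^-{a\,\mapsto\,\bar u(a)\circ\eta_X} & \Hom_{\Ho(\N)}(X,uY).
}
\]
By Fact~\ref{fact:ho}(c) for the projective structures, the vertical maps are the quotients by the morphisms that factor through a projective object. In particular the bottom map is onto. If $X\to uY$ factors through a projective $P$, then its adjoint factors through $fP$, which is projective because $u$ is exact. So the bottom map is also injective.

For arbitrary $X$, this gives bijections
\[
\Hom_{\Ho(\M)}(fQX,Y)\cong\Hom_{\Ho(\N)}(QX,uY)\cong\Hom_{\Ho(\N)}(X,uY).
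\]
They are natural in $Y$ by construction, and in $X$ because $\eta$ is. Thus $\bL f\dashv\bar u$, with the stated unit. The adjunction $\bar u\dashv\bR g$ is dual. Finally, $\bar u$ is triangulated by Proposition~\ref{prop:exact}, and a left or right adjoint of a triangulated functor is triangulated \cite[Lemma~5.3.6]{Nee}.
\end{proof}

\section{Lifting recollements of abelian categories}
\label{sec:lifting}

A diagram of shape \eqref{eq:ab} is a \textbf{recollement} if $q\dashv i\dashv p$ and $l\dashv e\dashv r$, the functors $i$, $l$, $r$ are fully faithful, and the essential image of $i$ is $\Ker e$. For triangulated categories the six functors are required to be triangulated.

\begin{setup}\label{setup}
Let \eqref{eq:ab} be a recollement of bicomplete abelian categories such that:
\begin{itemize}
\item $\B$ and $\C$ are two-sided, and $e(\W_\B)\subseteq\W_\C$;
\item $\A$ is two-sided, with $\W_\A=i^{-1}(\W_\B)$.
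\end{itemize}
\end{setup}

\begin{remark}
For Grothendieck categories this is \cite[Setup~6.5]{DP}. Indeed, the right transfer of $\B_\proj$ is by definition the abelian model structure with trivial objects $i^{-1}(\W_\B)$ and fibrant objects $i^{-1}(\B)=\A$. So it is $\A_\proj$, and dually the left transfer of $\B_\inj$ is $\A_\inj$.
\end{remark}

We can now prove the lifting theorem. Its last sentence is the criterion in the form given in \cite[Theorem~6.7]{DP}.

\begin{theorem}\label{thm:main}
Under Setup~\ref{setup}, the derived functors form a diagram \eqref{eq:ho} of two adjoint triples of triangulated functors, in which $\bL l$ and $\bR r$ are fully faithful. Consider the following conditions.
\begin{itemize}
\item[(i)] The functor $i$ is a derived embedding, that is, $\bR i\cong\bL i$ is fully faithful.
\item[(ii)] The unit $X\to iqX$ is a weak equivalence for each $X\in\Ker\bR e$ that is cofibrant in $\B_\proj$.
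\item[(ii)$'$] The counit $ipY\to Y$ is a weak equivalence for each $Y\in\Ker\bL e$ that is fibrant in $\B_\inj$.
\end{itemize}
Each of \textup{(ii)} and \textup{(ii)$'$} is equivalent to \eqref{eq:ho} being a recollement, and each implies \textup{(i)}. In particular, \eqref{eq:ho} is a recollement if and only if \textup{(i)} and \textup{(ii)} hold, and \textup{(ii)} may be replaced by \textup{(ii)$'$}.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:triple}, applied to $i$ and to $e$, gives the diagram, with middle functors $\ibar$ and $\bar e$. Every object of a homotopy category is isomorphic to a cofibrant one, so invertibility of a derived unit can be tested on cofibrant objects, where it is the ordinary unit. Since $X\to elX$ is an isomorphism, $\bL l$ is fully faithful. Dually, so is $\bR r$.

As $ei=0$, the functor $\ibar$ takes values in $\K=\Ker\bar e$. Hence \eqref{eq:ho} is a recollement if and only if
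\[
\ibar\colon\Ho(\A)\longrightarrow\K
\]
is an equivalence, and in that case (i) holds. This functor has the left adjoint $\bL q|_\K$; write $\eta$ and $\varepsilon$ for the unit and counit. By Fact~\ref{fact:ho}(b), condition (ii) says precisely that $\eta$ is invertible. So (ii) is necessary.

Conversely, let $\eta$ be invertible and let $A\in\A$. The triangle identity
\[
\ibar(\varepsilon_A)\circ\eta_{iA}=\mathrm{id}_{iA}
\]
shows that $\ibar(\varepsilon_A)$ is invertible. Since $\ibar$ is triangulated, the cone of $\varepsilon_A$ lies in $i^{-1}(\W_\B)=\W_\A$, so $\varepsilon_A$ is invertible. Therefore $\ibar\colon\Ho(\A)\to\K$ is an equivalence.

Passing to opposite categories preserves Setup~\ref{setup} and the property that $\ibar\colon\Ho(\A)\to\K$ is an equivalence, and it interchanges (ii) and (ii)$'$. This proves the assertions about (ii)$'$.
\end{proof}

\begin{example}
Condition (i) alone does not suffice. Let $k$ be a field, let $\B=\C$ be the category of $k[x]/(x^2)$-modules, and take $e=\mathrm{id}$ and $\A=0$. Let $\W_\B$ consist of the projective (equivalently, injective) modules, and let $\W_\C$ consist of all modules. Then Setup~\ref{setup} and (i) hold. But $\Ho(\A)$ and $\Ho(\C)$ vanish, while the stable module category $\Ho(\B)$ does not.
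\end{example}

\section{Applications}
\label{sec:applications}

\subsection{Transfer of abelian model structures}
Conditions (ii) and (ii)$'$ do not mention a model structure on $\A$. When both hold, the transfers can be written down directly, without the generating sets and deconstructibility arguments of \cite[\S5]{DP}.

\begin{proposition}
Assume only the first item of Setup~\ref{setup}. If \textup{(ii)} and \textup{(ii)$'$} hold, then both transferred model structures exist on $\A$, and \eqref{eq:ho} is a recollement.
\end{proposition}

\begin{proof}
The class $\W=i^{-1}(\W_\B)$ is thick. Let $A\in\A$. The factorizations in $\B_\proj$ give, functorially in $A$, an epimorphism $P\to iA$ with $P$ projective and a trivial fibration $X\to iA$ with $X$ cofibrant. Both $P$ and $X$ lie in $\Ker\bar e$, and the adjoint maps $qP\to A$ and $qX\to A$ are epimorphisms.

By (ii), the projective object $qP$ lies in $\W$. So $\A$ has enough projectives, and they all lie in $\W$. Conversely, if $A\in{}^\perp\W\cap\W$, then $qP\to A$ has kernel in $\W$ and splits. Thus ${}^\perp\W\cap\W$ is the class of projectives. Dually, (ii)$'$ gives a functorial embedding $A\to I$ with $I\in\W$.

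By (ii) and two-out-of-three, $iqX\to iA$ is a weak equivalence, hence a trivial fibration. So $qX\to A$ has kernel in $\W$. Moreover $qX\in{}^\perp\W$, by the splitting argument in Proposition~\ref{prop:triple}(b). Following Salce \cite{Sal}, pull back $I\to I/A$ along the corresponding epimorphism $qX'\to I/A$. This gives a functorial exact sequence $0\to A\to E\to qX'\to0$ with $E\in\W$. If $A\in({}^\perp\W)^\perp$, it splits, so $A\in\W$.

Hence $({}^\perp\W,\W)$ and $({}^\perp\W\cap\W,\A)$ are functorially complete cotorsion pairs, and $({}^\perp\W,\W,\A)$ is a Hovey triple. Dually, so is $(\A,\W,\W^\perp)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Derived categories of rings}
Let $e$ be an idempotent of a ring $R$. The categories of complexes of left modules over $R/ReR$, $R$ and $eRe$, with their standard projective and injective structures, satisfy Setup~\ref{setup}. The trivial objects are the acyclic complexes.

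Suppose that $ReR$ is stratifying, that is, multiplication $Re\otimes^{\bL}_{eRe}eR\to ReR$ is a quasi-isomorphism. For a semi-projective complex $X$, the unit $X\to iqX$ is onto, with kernel
\[
ReR\otimes_RX\;\simeq\;Re\otimes^{\bL}_{eRe}eX.
\]
This is acyclic whenever $eX$ is. So (ii) holds, and this classical computation alone yields the recollement of $\Der(R/ReR)$, $\Der(R)$ and $\Der(eRe)$ that goes back to Cline, Parshall and Scott \cite{CPS}.

\end{document}
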